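\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pH}{{}^{\mathfrak p}\!H}
\newcommand{\cL}{\mathcal L}

\title[Isotriviality of families of maximal Albanese dimension]
{Constancy of Newton polygons and isotriviality of families of varieties of maximal Albanese dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D06 (Primary), 14F30, 14G17, 14K12 (Secondary)}
\keywords{Newton polygons, Shafarevich hyperbolicity, Albanese map, generic vanishing}

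\begin{document}
\begin{abstract}
We extend the isotriviality theorems of Szpiro and Tsuzuki from curves to varieties of maximal Albanese dimension, in every dimension and every characteristic $p>0$. A smooth projective family of such varieties is birationally constant, up to purely inseparable maps, if its base is projective with finite fundamental group, or if it is the smooth part of a semistable fibration over $\mathbb P^1$ with at most two singular fibers. Under a numerical condition, which is empty for surfaces, the same holds over Abelian varieties, and over any projective base on which the \'etale coverings of the family have constant Newton polygons. We also prove a relative version of Tsuzuki's constancy theorem for $F$-isocrystals.
\end{abstract}

\maketitle

\section{Introduction}

Tsuzuki proved that a smooth proper family of curves cannot vary over a projective base on which geometric $F$-isocrystals have constant Newton polygons, and that Abelian varieties are such bases \cite{Ts}. In this paper we show that this principle is not special to curves. It applies to irregular varieties of any dimension, provided that purely inseparable maps are treated as isomorphisms. No ordinarity, liftability or separability is assumed, and there is no restriction on the characteristic.

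\subsection{Problems}
Let $k$ be an algebraically closed field of characteristic $p>0$. Varieties are integral. A \emph{family} is a smooth projective morphism $f:X\to S$ with geometrically connected fibers over a smooth variety $S$.

Shafarevich's hyperbolicity conjecture, a theorem over $\mathbb C$, says that a nonisotrivial fibration in curves of genus $\geq 2$ has at least three singular fibers over $\mathbb P^1$, and at least one over an elliptic curve. Over $\mathbb C$ it has been extended to fibers of higher dimension by Kov\'acs, Viehweg--Zuo and others, by means of vanishing theorems and Hodge theory \cite{Kov}, \cite{VZ}.

In characteristic $p$ the statement for semistable curves is due to Szpiro \cite{Sz}, and \cite[Theorem 1.5]{Ts} treats families of curves over bases of higher dimension. For fibers of higher dimension the literal analogue fails: Moret-Bailly constructed nonisotrivial families of Abelian surfaces over $\mathbb P^1$ \cite{MB}. Apart from results on Abelian schemes, the positive results known to us concern fibers with trivial canonical bundle. They are due to Achinger--Zdanowicz \cite{AZ} and to Baudin--Patakfalvi--Zhang \cite{BPZ}, and they exclude Moret-Bailly's example by a hypothesis on Frobenius. The fibers in that example, however, are all purely inseparable quotients of one surface (compare \cite{Oo}). This suggests the following questions.

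\begin{problem}\label{prob}
\begin{enumerate}
\item Do the theorems of Szpiro and Tsuzuki hold in higher dimension, in particular for fibers of general type, up to purely inseparable maps?
\item Over a projective base, is the variation of a family detected by the Newton polygons of its \'etale coverings? For curves this is a theorem of Sa\"idi \cite{Sa}, based on work of Tamagawa \cite{Ta}.
\end{enumerate}
\end{problem}

We study these questions for the part of a variety which is seen by its Albanese map. For a smooth projective variety $F$ over an algebraically closed field, let
$$
F\longrightarrow \St(F)\longrightarrow Z(F)\subset \Alb(F)
$$
be the Stein factorization of the Albanese map, $Z(F)$ being its image. The variety $F$ has \emph{maximal Albanese dimension} if $\dim Z(F)=\dim F$. In that case $\St(F)$ is birational to $F$. By a \emph{perfectly \'etale covering} we mean a morphism $S'\to S$ of smooth varieties which is a composite of finite \'etale morphisms and $k$-linear Frobenius morphisms.

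\begin{definition}\label{defiso}
A family $f:X\to S$ is Albanese isotrivial if there are a perfectly \'etale covering $S'\to S$, a normal projective variety $Y$ and a morphism $X\times_SS'\to Y$ whose restriction to every closed fiber $X_s$ is the composite of $X_s\to\St(X_s)$ and a universal homeomorphism $\St(X_s)\to Y$.
\end{definition}

Suppose that $f$ is Albanese isotrivial. If one fiber has maximal Albanese dimension, then the function fields of \emph{all} closed fibers have $k$-isomorphic perfect closures. If the Albanese maps are finite, then the closed fibers themselves have $k$-isomorphic perfections. If the fibers are curves of positive genus, then the geometric generic fiber is a Frobenius twist of $Y$, so $f$ is isotrivial in the usual sense.

\subsection{Isotriviality results}
Our first theorem has no hypothesis on the fibers. A morphism from a smooth projective variety onto $\mathbb P^1$ is called semistable if its fibers are connected reduced divisors with normal crossings.

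\begin{theorem}\label{thmA}
A family $f:X\to S$ is Albanese isotrivial in each of the following cases.
\begin{enumerate}
\item $S$ is projective and $\pi_1(S)$ is finite.
\item $S$ is the complement of at most two points in $\mathbb P^1$, and $f$ extends to a semistable morphism $\overline X\to\mathbb P^1$.
\end{enumerate}
\end{theorem}

Thus a semistable fibration over $\mathbb P^1$ in varieties of maximal Albanese dimension has at least three singular fibers, unless it is birationally constant up to purely inseparable maps.

For other bases we need two invariants. Let $\delta(F)$ be the separable degree of $\St(F)\to Z(F)$. Let $t(F)$ be the number of simple isogeny factors, counted with multiplicity, of the largest Abelian subvariety of $\Alb(F)$ whose translations preserve $Z(F)$. Consider the condition
$$
\dim Z(F)\leq 2,\quad\text{or}\quad \delta(F)\text{ has no prime factor }\leq t(F). \leqno{(\ast)}
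$$
It holds for all curves and all surfaces. It holds if $Z(F)$ has finite stabilizer, or if $\Alb(F)$ is simple, since then $t(F)\leq 1$. It also holds if $F$ is birational to a subvariety of an Abelian variety, since then $\delta(F)=1$.

\begin{theorem}\label{thmB}
Let $f:X\to S$ be a family over a projective base, whose geometric generic fiber satisfies $(\ast)$. Suppose that, for every finite \'etale morphism $X'\to X$ and every $i$, the Newton polygon of $H^i_{\mathrm{crys}}(X'_s)\otimes\mathbb Q$ is independent of $s\in S(k)$. Then $f$ is Albanese isotrivial. The converse holds if the fibers have finite Albanese maps.
\end{theorem}

\begin{corollary}\label{corB}
Let $S$ be a smooth projective variety on which all geometric convergent $F$-isocrystals, in the sense of \cite{Ts}, have constant Newton polygons. Then every family over $S$ whose geometric generic fiber satisfies $(\ast)$ is Albanese isotrivial.
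\end{corollary}

The corollary applies to Abelian varieties \cite{Ts}, \cite{DA}. By \cite[Theorems 2.3 and C]{BPZ} it applies more generally when $\pi_1(S)$ is virtually solvable or $\mu_{\max}(\Omega^1_S)\leq 0$. In relative dimension one it is \cite[Theorem 1.5]{Ts}, of which we obtain a new proof. When the Albanese variety is ordinary, the inseparable maps can be removed.

\begin{corollary}\label{corord}
Under the hypotheses of Theorem \ref{thmA} or of the first assertion of Theorem \ref{thmB}, let $F$ be the geometric generic fiber. If $\Alb(F)$ is ordinary and $F\to Z(F)$ is generically finite and separable, then $F$ is birational to a variety defined over $k$.
\end{corollary}

The proofs go as follows. Constancy of Newton polygons implies finiteness of $\ell$-adic monodromy. After a base change we obtain a morphism $X\to A\times S$, with $A$ a fixed Abelian variety, and we decompose the direct image of the constant sheaf. The cohomology of each summand along $A$ has finite monodromy after twisting by any character of $\pi_1(A)$ of finite order. Using the generic vanishing theorem of Kr\"amer and Weissauer, we deduce that each summand moves only by translations of $A$. Different summands might move by different translations. We rule this out by a counting argument on inertia groups and, in Albanese dimension two, by purity of the branch locus. Only this last step uses $(\ast)$.

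The idea of detecting the variation of a subvariety of an Abelian variety by the monodromy of its twisted cohomology is due to Lawrence--Sawin \cite{LS}; see also \cite{JKLM}. They work in characteristic zero with Tannaka groups. Proposition \ref{key} below plays the role of their theorem of the fixed part.

\begin{remark}
We do not know whether $(\ast)$ can be omitted from Theorem \ref{thmB}; see Remark \ref{ELrem}. Our theorems say nothing about fibers with trivial Albanese variety.
\end{remark}

\subsection{Relative constancy}
Tsuzuki's other main theorem says that every convergent $F$-isocrystal on an Abelian variety over a finite field has constant Newton polygons. On the total space of a family over such a base the polygons may jump. We show that they jump in the same way in every fiber.

\begin{theorem}\label{thmC}
Let $f:X\to S$ be a family over a finite field $\kappa$, where $S$ is projective and geometrically connected. Suppose that all convergent $F$-isocrystals on $S$ have constant Newton polygons. Let $\mathcal M$ be a convergent $F$-isocrystal on $X$, and let $X^\xi$ be the locus where its Newton polygon is $\xi$.

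Then there are a finite extension $\kappa'/\kappa$ and a geometrically connected finite \'etale covering $S'\to S_{\kappa'}$ such that, for every $\xi$ and every finite extension $\mathbb F/\kappa'$, the number $\#X^\xi_s(\mathbb F)$ is independent of $s\in S'(\mathbb F)$. In particular each nonempty stratum $X^\xi$ meets all closed fibers, and in the same dimension.
\end{theorem}

\begin{corollary}\label{corC}
In this situation suppose $\dim S>0$. Then every semisimple lisse $\overline{\mathbb Q}_\ell$-sheaf on $X$ has finite monodromy on the normalization of some curve in $X_{\overline\kappa}$ which is not contained in a fiber.
\end{corollary}

This restricts smooth fibrations over $\mathbb P^1$ and over Abelian varieties without any assumption on Albanese maps.

\section{Newton polygons and monodromy}

In this section we pass from Newton polygons to $\ell$-adic monodromy. We fix a prime $\ell\neq p$ and put $\Lambda=\overline{\mathbb Q}_\ell$.

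\subsection{Companions}
Let $Y$ be a smooth projective geometrically connected variety over a finite field. A \emph{coefficient object} on $Y$ is a lisse Weil $\overline{\mathbb Q}_{\ell'}$-sheaf with $\ell'\neq p$, or a convergent $F$-isocrystal with coefficients in $\overline{\mathbb Q}_p$. Every irreducible coefficient object is a constant twist of one whose determinant has finite order.

\begin{theorem}\label{comp}
Let $\mathcal E$ be an irreducible coefficient object on $Y$ with determinant of finite order.
\begin{enumerate}
\item The coefficients of its Frobenius polynomials at closed points generate a number field. Their roots have absolute value $1$ at every place, finite or infinite, which does not divide $p$.
\item For every prime $\ell'$, including $p$, and every embedding of this number field in $\overline{\mathbb Q}_{\ell'}$, there is an irreducible coefficient object over $\overline{\mathbb Q}_{\ell'}$ with the corresponding Frobenius polynomials. It is called a companion of $\mathcal E$.
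\end{enumerate}
\end{theorem}

For curves this is due to Lafforgue \cite{La} and Abe \cite{Ab}. The general case \cite{De2}, \cite{Dr}, \cite{AE}, \cite{Ke} is used only in Section \ref{relsec}.

\subsection{Finiteness of monodromy}
The next lemma is a variant of an argument of Koshikawa \cite{Kos}.

\begin{lemma}\label{kron}
Let $\mathcal V$ be a lisse $\Lambda$-sheaf on a smooth projective geometrically connected curve $C$ over a finite field. Suppose that its Frobenius eigenvalues are algebraic and that, for every embedding $\overline{\mathbb Q}\to\overline{\mathbb Q}_p$, their normalized Newton polygon is the same at all closed points. Then the semisimplification of $\mathcal V$ has finite geometric monodromy.
\end{lemma}

\begin{proof}
Write the irreducible constituents of $\mathcal V$ as constant twists of sheaves $\mathcal V_j$ with determinants of finite order. The constants are algebraic. Fix an embedding $\overline{\mathbb Q}\to\overline{\mathbb Q}_p$, and let $\mathcal M_j$ be the corresponding $p$-adic companion of $\mathcal V_j$. Newton polygons can only rise under specialization, and the polygon of $\mathcal V$ is constant. Hence each $\mathcal M_j$ has constant Newton polygons, and so has a slope filtration \cite[Corollary 2.6]{Ts}. Being irreducible, it is isoclinic. Its slope is $0$ because $\det\mathcal V_j$ has finite order.

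Thus the Frobenius eigenvalues of $\mathcal V_j$ have absolute value $1$ at all places. They are roots of unity of bounded degree, so there are only finitely many of them. By Chebotarev's theorem, the elements of the algebraic monodromy group of $\mathcal V_j$ have finitely many characteristic polynomials. The identity component of this group is therefore unipotent. It is also reductive, hence trivial.
\end{proof}

\begin{proposition}\label{finmon}
Let $S$ be a smooth projective variety over $k$ and $g:Y\to S$ a smooth projective morphism. If the Newton polygon of $H^i_{\mathrm{crys}}(Y_s)\otimes\mathbb Q$ is independent of $s\in S(k)$, then $R^ig_*\Lambda$ has finite monodromy.
\end{proposition}

\begin{proof}
Spread out to smooth projective morphisms $\mathfrak g:\mathcal Y\to\mathcal S$ and $\mathcal S\to T$. Here $T$ is a smooth variety over $\mathbb F_p$ whose function field is contained in $k$, and $\mathcal S\to T$ has geometrically connected fibers. The $i$-th relative cohomology of $\mathfrak g$ is a convergent $F$-isocrystal on $\mathcal S$ \cite{Og}. The locus where its Newton polygon is not the generic one is closed, and by hypothesis it misses the generic fiber of $\mathcal S\to T$. Hence it misses $\mathcal S_\tau$ for some closed point $\tau\in T$.

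By \cite{KM}, the Frobenius polynomials of $R^i\mathfrak g_*\Lambda$ on $\mathcal S_\tau$ have rational coefficients and constant Newton polygons. This sheaf is geometrically semisimple \cite[3.4.13]{De1}. After a finite extension of the base field, choose a smooth complete intersection curve in $\mathcal S_\tau$. Its geometric fundamental group surjects onto $\pi_1(\mathcal S_{\overline\tau})$. Lemma \ref{kron} shows that $\pi_1(\mathcal S_{\overline\tau})$ acts through a finite group. Finally, $\pi_1(S)$ acts through the specialization homomorphism $\pi_1(S)\to\pi_1(\mathcal S_{\overline\tau})$.
\end{proof}

\section{Families of perverse sheaves on Abelian varieties}

In this section we prove that a family of perverse sheaves whose twisted cohomology has finite monodromy moves only by translations.

\subsection{Generic vanishing}
For an Abelian variety $G$, let $\Pi(G)$ be the group of characters $\pi_1(G)\to\Lambda^\times$ of finite order, and let $\cL_\lambda$ be the sheaf attached to $\lambda\in\Pi(G)$. For an Abelian subvariety $G_1$ there is an exact sequence
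$$
1\to\Pi(G/G_1)\to\Pi(G)\to\Pi(G_1)\to1 .
$$
We call a coset $\lambda\,\Pi(G/G_1)$ a \emph{cotorus}. The intersection of two cotori is a finite union of cotori. Hence the finite unions of cotori are the closed sets of a Noetherian topology on $\Pi(G)$. Every cotorus is irreducible, because a group is not a finite union of cosets of subgroups of infinite index. Neither $\Pi(G)$ nor the set of Abelian subvarieties of $G$ changes under an extension of algebraically closed fields.

\begin{theorem}\label{gv} \mbox{\rm (\cite{KW}, \cite{We})}
Let $K$ be a perverse sheaf of geometric origin on an Abelian variety $G$ over an algebraically closed field of characteristic $p$.
\begin{enumerate}
\item For $\lambda$ in a nonempty open subset of $\Pi(G)$, we have $H^i(G,K\otimes\cL_\lambda)=0$ for all $i\neq0$.
\item The Euler characteristic of $K\otimes\cL_\lambda$ is nonnegative and independent of $\lambda$.
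\item If $K$ is simple with Euler characteristic zero, then $K\cong\cL\otimes\pi^*\overline K[e]$. Here $\pi:G\to G/G_1$ is the quotient by an Abelian subvariety of dimension $e>0$, the sheaf $\cL$ is lisse of rank one, and $\overline K$ is perverse.
\end{enumerate}
\end{theorem}

These are the Vanishing Theorem and the Main Theorem of \cite{We}. We also use two general facts \cite[4.2.4--4.2.6]{BBD}.
\begin{enumerate}
\item[(P1)] If the fibers of $q$ have dimension $\leq d$ and $K$ is perverse, then $Rq_*K$ lies in perverse degrees $\geq-d$, and $q^*K$ lies in perverse degrees $\leq d$.
\item[(P2)] If $\pi$ is smooth and surjective with geometrically connected fibers of dimension $e$, then $\pi^*[e]$ is exact and fully faithful on perverse sheaves, and its essential image is stable under subquotients. A simple perverse sheaf $P$ lies in this image if $\pH^{-e}R\pi_*P\neq0$.
\end{enumerate}

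\subsection{Constancy along translations}
Let $A$ be an Abelian variety and $S$ a smooth variety of dimension $d$. For a morphism $b:S\to A$ put
$$
u_b:A\times S\to A,\qquad u_b(y,s)=y-b(s).
$$
A perverse sheaf on $A\times S$ is \emph{constant along $b$} if it has the form $u_b^*Q[d]$ with $Q$ perverse.

Universal homeomorphisms do not affect \'etale sheaves. So, for our purposes, perfectly \'etale coverings behave like \'etale coverings. They have in addition the following property.
\begin{enumerate}
\item[(L)] If $G'\to G$ is a surjective homomorphism of Abelian varieties, then every morphism $S\to G$ lifts to $G'$ over a perfectly \'etale covering of $S$.
\end{enumerate}
Indeed, we may assume that $G'\to G$ is an isogeny. It is then the composite of a purely inseparable isogeny $G'\to G''$ and an \'etale one, and some Frobenius morphism $G''^{(p^{-n})}\to G''$ factors through $G'$.

For a closed subvariety $Z\subset A\times S$ and an irreducible representation $\rho$ of the absolute Galois group of $k(Z)$ with finite image, let $\IC(Z,\rho)$ be the corresponding simple perverse sheaf.

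\begin{proposition}\label{key}
Suppose that $Z$ dominates $S$, and let $P=\IC(Z,\rho)$. For $\chi\in\Pi(A)$ put
$$
K_\chi=R\pr_{S*}(P\otimes\pr_A^*\cL_\chi).
$$
\begin{enumerate}
\item If the cohomology sheaves of all $K_\chi$ are constant, then $P$ is constant along $0$.
\item Suppose that $S$ is projective, that $P$ remains simple over every perfectly \'etale covering of $S$, and that the cohomology sheaves of all $K_\chi$ are lisse with finite monodromy. Then there is a perfectly \'etale covering $S'\to S$ over which $P$ becomes constant along some $b:S'\to A$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove both assertions by induction on $\dim A$. In case (2) we replace $S$ by perfectly \'etale coverings whenever convenient. In case (1) no base change will occur, and we shall have $b=0$.

It suffices to prove the conclusion for a twist of $P$ by some $\pr_A^*\cL_\chi$. In case (2) we may also twist by a character of $\pi_1(S)$ of finite order. This follows from
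$$
\pr_A^*\cL_\chi\cong u_b^*\cL_\chi\otimes\pr_S^*b^*\cL_\chi ,
$$
since characters of $\pi_1(S)$ of finite order die on a covering.

Let $\overline\eta$ be a geometric generic point of $S$. Then $P_{\overline\eta}[-d]$ is a nonzero perverse sheaf on $A_{\overline\eta}$. It is a sum of intersection complexes of sheaves with finite monodromy. Let $r\geq0$ be its Euler characteristic.

\smallskip
$1^\circ$ \emph{The case $r=0$.} A simple summand of $P_{\overline\eta}[-d]$ has the form $\cL\otimes\pi^*\overline K[e]$ of Theorem \ref{gv} (3), with $\pi:A\to A/A_1$. Restricting to a general coset of $A_1$ in its support, we see that $\cL|_{A_1}$ has finite order. Choose $\chi_0\in\Pi(A)$ with the same restriction to $A_1$, and twist $P$ by $\chi_0^{-1}$. The summand is then a pullback by $\pi$.

Write $\pi$ also for $A\times S\to(A/A_1)\times S$. The sheaf $\pH^{-e}R\pi_*P$ is nonzero over $\overline\eta$. By (P2), $P=\pi^*\overline P[e]$ with $\overline P=\IC(\overline Z,\overline\rho)$, and $\overline\rho$ has finite image. The constant sheaf is a direct summand of $R\pi_*\Lambda$, so $\overline P[e]$ is a direct summand of $R\pi_*P$. Hence $\overline P$ satisfies the same hypotheses as $P$. By induction it is constant along some $\overline b$. Then $P$ is constant along any lift $b$ of $\overline b$, which exists by (L).

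\smallskip
$2^\circ$ \emph{Reduction to characters of an Abelian variety.} Assume from now on that $r>0$. By Theorem \ref{gv} and proper base change there is a nonempty open set $U\subset\Pi(A)$ such that
$$
K_\chi=\mathcal H_\chi[d]\qquad(\chi\in U),
$$
with $\mathcal H_\chi$ lisse of rank $r$. We claim that there is a morphism $\alpha:S\to B$ to an Abelian variety such that every $\mathcal H_\chi$ is a sum of sheaves $\alpha^*\cL_\psi$ with $\psi\in\Pi(B)$.

In case (1) take $B=0$. In case (2), Jordan's theorem says that the monodromy group of $\mathcal H_\chi$ has an Abelian subgroup of index bounded in terms of $r$. The group $\pi_1(S)$ is topologically finitely generated, so it has finitely many open subgroups of bounded index. Thus all $\mathcal H_\chi$ have Abelian monodromy on a single \'etale covering $S_1$. Put $B=\Alb(S_1)$. The homomorphism $\pi_1(S_1)^{\mathrm{ab}}\to\pi_1(B)$ is surjective with finite kernel \cite{KL}. Choose an open subgroup of $\pi_1(S_1)^{\mathrm{ab}}$ which meets this kernel trivially. Its characters of finite order extend to $\pi_1(B)$. So the claim holds over the corresponding covering of $S_1$.

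\smallskip
$3^\circ$ \emph{A linear family of characters.} Put $j=1\times\alpha:A\times S\to A\times B$. For $\lambda=(\chi,\psi)\in U\times\Pi(B)$ we have
$$
H^{-d}(A\times S,P\otimes j^*\cL_\lambda)=H^0(S,\mathcal H_\chi\otimes\alpha^*\cL_\psi).
$$
Let $\Sigma\subset U\times\Pi(B)$ be the set where this space is nonzero. By $2^\circ$ it projects onto $U$. Since $\Pi(A)$ is irreducible, the closure of $\Sigma$ has an irreducible component whose image in $\Pi(A)$ lies in no proper cotorus. Write this component as $\lambda_0\Pi(G)$, where $\phi:A\times B\to G$ is the quotient by an Abelian subvariety. The condition on its image says that $\phi_A=\phi|_A$ has finite kernel.

Put $q=\phi\circ j$ and $P'=P\otimes j^*\cL_{\lambda_0}$. Then
$$
H^{-d}(G,Rq_*P'\otimes\cL_\mu)\neq0
$$
for a dense set of $\mu\in\Pi(G)$. Apply Theorem \ref{gv} (1) to the finitely many perverse cohomology sheaves of $Rq_*P'$. For $\mu$ in a nonempty open set, the space above is $H^0(G,Q\otimes\cL_\mu)$, where $Q=\pH^{-d}Rq_*P'$. Therefore $Q\neq0$.

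\smallskip
$4^\circ$ \emph{Construction of $b$.} The fibers of $q$ are finite over $S$, so they have dimension $\leq d$. Since $Q\neq0$, (P1) shows that some fiber $q^{-1}(c)$ has dimension $d$. This fiber surjects onto $S$. Hence $s\mapsto c-\phi(0,\alpha(s))$ takes values in $\phi_A(A)$. By (L) we may lift it to $b:S\to A$. Then
$$
q=\phi'\circ u_b,\qquad\text{where }\phi'(y)=\phi_A(y)+c .
$$
In case (1) we have $G=A$ and $q=\pr_A$, and we take $c=0$, $b=0$.

By (P1) there is a nonzero morphism $Q[d]\to Rq_*P'$. By adjunction we get a nonzero morphism $q^*Q[d]\to P'$, whose source lies in perverse degrees $\leq0$. Since $P'$ is simple, it is a quotient of
$$
\pH^0(q^*Q[d])=u_b^*\bigl(\pH^0(\phi'^*Q)\bigr)[d].
$$
By (P2), $P'$ is constant along $b$.
\end{proof}

\section{Isotriviality of families of irregular varieties}

In this section we prove Theorems \ref{thmA} and \ref{thmB} and Corollary \ref{corord}.

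\subsection{A fixed Albanese variety}
Let $f:X\to S$ be a family. We assume that either $S$ is projective, in which case we put $\overline X=X$, or $f$ is as in Theorem \ref{thmA} (2).

\begin{lemma}\label{alb}
Suppose that $R^1f_*\Lambda$ is constant. Then there is a morphism $a:\overline X\to A$ to an Abelian variety which induces an isogeny $\Alb(X_s)\to A_s$ for every geometric point $s$ of $S$.

If $S$ is projective, then after a finite \'etale base change we may assume that these isogenies are purely inseparable and that $\pi_1(X_s)\to\pi_1(A)$ is surjective.
\end{lemma}

\begin{proof}
Fix $s\in S(k)$. By the global invariant cycle theorem, $H^1(\overline X,\Lambda)\to H^1(X_s,\Lambda)$ is surjective. So $\Alb(X_s)\to\Alb(\overline X)$ has finite kernel. Let $A$ be the quotient of $\Alb(\overline X)$ by an Abelian subvariety complementary to the image. The morphism from the constant sheaf $H^1(A,\Lambda)$ to $R^1f_*\Lambda$ is bijective at $s$, hence everywhere. This proves the first assertion.

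The image of $\pi_1(X_s)$ in $\pi_1(A)$ is $\pi_1(A')$ for an \'etale isogeny $A'\to A$. By the homotopy exact sequence \cite[X, 1.4]{SGA1} it is independent of $s$, and $\pi_1(X)\to\pi_1(A)/\pi_1(A')$ factors through $\pi_1(S)$. Thus $a$ lifts to $A'$ after a finite \'etale base change. Finally, an isogeny which is surjective on fundamental groups is purely inseparable.
\end{proof}

Given such an $a$, put $h=(a,f):X\to A\times S$, and let
$$
X\longrightarrow V\longrightarrow Z\subset A\times S
$$
be its Stein factorization. Let $\Omega$ be the set of connected components of the geometric generic fiber of $X\to Z$. The absolute Galois group of $k(Z)$ acts transitively on $\Omega$. The corresponding field is the separable closure of $k(Z)$ in $k(V)$.

\begin{lemma}\label{summand}
Let $\mathcal F$ be a lisse $\Lambda$-sheaf on $X$ with finite monodromy, and let $\rho$ be an irreducible constituent of the stalk of $h_*\mathcal F$ at the generic point of $Z$. Then the complex $K_\chi$ attached to $\IC(Z,\rho)$ is, up to shift, a direct summand of $Rf_*(\mathcal F\otimes a^*\cL_\chi)$.
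\end{lemma}

\begin{proof}
We use the decomposition theorem \cite{BBD}, which holds over $k$ by spreading out. It shows that a shift of $\IC(Z,\rho)$ is a direct summand of $Rh_*\mathcal F$. Now apply the projection formula.
\end{proof}

For $\mathcal F=\Lambda$ the generic stalk is the permutation representation $\Lambda[\Omega]$.

\begin{lemma}\label{crit}
Suppose that $Z=Z_0\times S$, and that the Galois action on $\Omega$ factors through the absolute Galois group of $k(Z_0)$. Then $f$ is Albanese isotrivial.
\end{lemma}

\begin{proof}
Let $Y$ be the normalization of $Z_0$ in the separable extension defined by $\Omega$. The normalization of $Z$ in the extension defined by $\Omega$ is $Y\times S$. So $V\to Y\times S$ is a finite purely inseparable morphism of normal varieties, hence a universal homeomorphism. For each $s$, the morphism $X_s\to Y$ is therefore surjective with geometrically connected fibers. Since $Y\to A$ and $\Alb(X_s)\to A$ are finite, its Stein factorization is $X_s\to\St(X_s)\to Y$. The second arrow is a universal homeomorphism.
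\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
In case (1) we replace $S$ by its universal covering. We claim that, in both cases, $R^if_*\cL$ is constant for every lisse sheaf $\cL$ on $\overline X$ with finite monodromy.

This is clear in case (1). In case (2), inertia acts trivially on the nearby cycle sheaves $R^j\Psi\cL=R^j\Psi\Lambda\otimes\cL$ of a semistable fiber \cite{RZ}. So the local monodromy of $R^if_*\cL$ is unipotent, and in particular tame. The tame fundamental group of $S$ is trivial or generated by one inertia group. Hence $R^if_*\cL$ is unipotent. It is also semisimple \cite[3.4.13]{De1}, so it is constant.

We may therefore choose $a$ as in Lemma \ref{alb}. By Lemma \ref{summand} and Proposition \ref{key} (1), the sheaf $\IC(Z,\rho)$ is a pullback from $A$ for every constituent $\rho$ of $\Lambda[\Omega]$. Thus $Z=Z_0\times S$, and every $\rho$ comes from $k(Z_0)$. Lemma \ref{crit} completes the proof. \hfill$\Box$

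\subsection{Proof of Theorem \ref{thmB}: branch divisors}\label{branch}
Assume that the Newton polygons are constant. By Proposition \ref{finmon}, $R^if_*\mathcal F$ has finite monodromy for every lisse sheaf $\mathcal F$ on $X$ with finite monodromy. This property persists over perfectly \'etale coverings of $S$, and we pass to such coverings freely. Note that $Z$ remains irreducible, being the image of $X$.

Choose $a$ as in the second part of Lemma \ref{alb}. Let $G$ be the image of the Galois group in the permutation group of $\Omega$. It can only shrink under base change, so we may assume that it no longer changes. By Lemma \ref{summand} and Proposition \ref{key} (2) we may then assume that, for each constituent $\rho$ of $\Lambda[\Omega]$, the sheaf $\IC(Z,\rho)$ is constant along some $b_\rho:S\to A$. Fix $s_0\in S(k)$ and subtract constants so that $b_\rho(s_0)=0$.

Replacing $a$ by $a-b_{\mathbf 1}\circ f$, where $\mathbf 1$ is the trivial constituent, we obtain $Z=Z_0\times S$. Let $A_1$ be the largest Abelian subvariety of $A$ preserving $Z_0$. Let $F$ be the geometric generic fiber of $f$. Since $\Alb(F)\to A_{\overline\eta}$ is purely inseparable, we have $\dim Z_0=\dim Z(F)$, the set $\Omega$ has $\delta=\delta(F)$ elements, and $A_1$ has $t=t(F)$ simple factors.

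For an Abelian subvariety $A'\subset A$, let $M(A')$ be the group of morphisms $S\to A'$ vanishing at $s_0$. We have $Z_0+b_\rho(s)=Z_0$ for all $s$, so $b_\rho\in M(A_1)$. Let $W_0$ be the normalization of $Z_0$ and put $W=W_0\times S$. The group $A_1$ acts on $W_0$, so $u_b:W\to W_0$ is defined for $b\in M(A_1)$. Each $\rho$ is a pullback by $u_{b_\rho}$.

A prime divisor $D\subset W$ is a \emph{branch divisor} if its inertia groups act nontrivially on $\Omega$. Some constituent $\rho$ is then ramified along $D$. Hence $D=u_{b_\rho}^{-1}(\Delta_D)$, where the prime divisor $\Delta_D\subset W_0$ is the fiber of $D$ at $s_0$. Put
$$
M_D=\{b\in M(A_1)\mid D=u_b^{-1}(\Delta_D)\}.
$$
This is a coset of $M(A_D)$, where $A_D$ is the largest Abelian subvariety of $A_1$ preserving $\Delta_D$. We have just seen that
\begin{equation}\label{ram}
\rho\text{ is ramified along }D\ \Longrightarrow\ b_\rho\in M_D .
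\end{equation}

\begin{lemma}\label{common}
If some $b\in M(A_1)$ lies in $M_D$ for all branch divisors $D$, then $f$ is Albanese isotrivial.
\end{lemma}

\begin{proof}
After replacing $a$ by $a-b\circ f$, every branch divisor has the form $\Delta_D\times S$. Let $W_0^\circ$ be the complement of the $\Delta_D$ in the smooth locus of $W_0$. By purity of the branch locus \cite[X, 3.1]{SGA1}, the Galois action on $\Omega$ factors through $\pi_1(W_0^\circ\times S)$. Since $S$ is proper, this group is $\pi_1(W_0^\circ)\times\pi_1(S)$ \cite[X, 1.7]{SGA1}. After a finite \'etale base change the second factor acts trivially, and Lemma \ref{crit} applies.
\end{proof}

Suppose then that there is no such $b$. Choose a minimal set of branch divisors $D_1,\dots,D_{m+1}$ with $\bigcap_iM_{D_i}=\emptyset$. Clearly $m\geq1$. Let $N_i\subset G$ be the normal subgroup generated by the inertia groups at $D_i$. Since $G$ is transitive, all orbits of $N_i$ in $\Omega$ have the same size $n_i$. We have $n_i>1$ and $n_i\mid\delta$. By \eqref{ram},
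\begin{equation}\label{cover}
\text{on each constituent of $\Lambda[\Omega]$ at least one $N_i$ acts trivially.}
\end{equation}

\begin{lemma}\label{helly}
We have $\min_i n_i\leq m\leq t$.
\end{lemma}

\begin{proof}
For $0\leq j\leq m$, let $A^{(j)}$ be the largest Abelian subvariety of $A_1$ contained in $A_{D_1},\dots,A_{D_j}$. The nonempty set $M(A_1)\cap M_{D_1}\cap\dots\cap M_{D_j}$ is a coset of $M(A^{(j)})$. If $A^{(j)}=A^{(j-1)}$, then $D_j$ could be omitted from our set. Hence
\begin{equation}\label{chain}
A_1=A^{(0)}\supsetneq A^{(1)}\supsetneq\dots\supsetneq A^{(m)},
\end{equation}
and $m\leq t$.

By \eqref{cover}, $\Lambda[\Omega]$ is the sum of the subspaces $\Lambda[\Omega]^{N_i}$. These have dimension $\delta/n_i$, and all of them contain the constants. Thus $\delta-1\leq\sum_i(\delta/n_i-1)$, which gives $\sum_{i=1}^{m+1}1/n_i>1$. So some $n_i$ is at most $m$.
\end{proof}

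By Lemma \ref{helly}, $\delta$ has a prime factor $\leq t$. This contradicts the second alternative in $(\ast)$.

\subsection{Proof of Theorem \ref{thmB}: Albanese dimension two}\label{dimtwo}
It remains to reach a contradiction when $\dim Z_0\leq2$. Lemma \ref{helly} gives $2\leq m\leq t\leq\dim Z_0$, so $m=t=2$. Since $Z_0$ generates $A$, we have $Z_0=A$, an Abelian surface, and $W=A\times S$.

Apply \eqref{chain} to all orderings of $D_1,D_2,D_3$. We find that the $E_i=A_{D_i}$ are three distinct elliptic curves. For $i\neq j$ the set $M_{D_i}\cap M_{D_j}$ consists of one element $b_{ij}$. If $\{i,j,l\}=\{1,2,3\}$, then $b_{ij}-b_{il}$ is a nonconstant morphism $S\to E_i$.

\begin{lemma}\label{klein}
The representation $\Lambda[\Omega]$ is the sum of $\mathbf 1$ and three quadratic characters $c_{12},c_{13},c_{23}$ whose product is trivial. The character $c_{ij}$ is ramified along $D_i$ and $D_j$, and it is a pullback by $u_{b_{ij}}$.
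\end{lemma}

\begin{proof}
Since $1/n_1+1/n_2\leq1$, the dimension count of Lemma \ref{helly} gives a constituent on which neither $N_1$ nor $N_2$ acts trivially. It lies in the span of the vectors $(1-g_2)\omega$ with $g_2\in N_2$ and $\omega\in\Omega$. So we can find $g_1\in N_1$, $g_2\in N_2$ and $\omega\in\Omega$ with
$$
v=(1-g_1)(1-g_2)\omega=\omega-g_1\omega-g_2\omega+g_1g_2\omega\neq0 .
$$
The operator $(1-g_1)(1-g_2)$ kills the constituents on which $N_1$ or $N_2$ acts trivially. By \eqref{cover}, $v$ is fixed by $N_3$. The points of $\Omega$ with positive coefficient in $v$ form a nonempty $N_3$-stable set with at most two elements. Hence $n_3=2$, and by symmetry $n_1=n_2=2$.

Let $\iota_i$ be the involution of $\Omega$ which exchanges the two points of each $N_i$-orbit. It commutes with $G$. So it permutes the $N_j$-orbits, and hence commutes with $\iota_j$. The group $\Gamma=\langle\iota_1,\iota_2,\iota_3\rangle$ acts freely on $\Omega$, because it centralizes a transitive group. Thus every character of $\Gamma$ occurs in $\Lambda[\Omega]$. By \eqref{cover} no character takes the value $-1$ on all three $\iota_i$. It follows that $\iota_1\iota_2\iota_3=1$ and $\Gamma\cong(\mathbb Z/2)^2$.

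Let $U_{ij}\subset\Lambda[\Omega]$ be the subspace on which $\iota_i=\iota_j=-1$. Its constituents $\rho$ are ramified along $D_i$ and $D_j$, so they satisfy $b_\rho=b_{ij}$. The space $U_{ij}$ is a direct sum of lines indexed by $\Omega/\Gamma$ and permuted by $G$. Suppose that an inertia group at a divisor $D$ acts nontrivially on $\Omega/\Gamma$. Then it acts nontrivially on each $U_{ij}$, so $M_D$ contains all the $b_{ij}$. This gives $A_D\supset E_1+E_2=A$, which is absurd.

By purity, $\Omega/\Gamma$ is therefore a transitive $\pi_1(A\times S)$-set. The group $\pi_1(X)$ has a fixed point in it, and it surjects onto $\pi_1(A\times S)$ by our choice of $a$. So $\Omega/\Gamma$ is a point, and the $U_{ij}$ are the required characters.
\end{proof}

We now split the $c_{ij}$ into characters of one variable. Put
$$
\theta=(b_{12}-b_{13},\,b_{12}-b_{23}):S\to E_1\times E_2 .
$$
This morphism is nonconstant and takes values in the one-dimensional group $\{(e_1,e_2)\mid e_2-e_1\in E_3\}$. Its image is an elliptic curve $E$. Let $H=A\times E$. The maps $u_{b_{ij}}$ are the composites of the surjection $1\times\theta:W\to H$ with the homomorphisms $v_{ij}:H\to A$ given by
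$$
v_{12}(y,e)=y,\qquad v_{13}(y,e)=y+e_1,\qquad v_{23}(y,e)=y+e_2 .
$$
Write $c_{ij}=u_{b_{ij}}^*\gamma_{ij}$, with $\gamma_{ij}$ a quadratic character over $k(A)$.

The character $\epsilon=\prod v_{ij}^*\gamma_{ij}$ over $k(H)$ can ramify only along divisors which dominate $E$. On the other hand, it becomes trivial over $k(A\times S)$. The algebraic closure of $k(A\times E)$ in this field is $k(A\times S_1)$, where $S\to S_1\to E$ is the Stein factorization. So $\epsilon$ comes from $k(E)$, and it is unramified along the divisors which dominate $E$. Therefore $\epsilon$ is a character of $\pi_1(H)$, and it is killed by pulling back along multiplication by $2$.

For $\{i,j,l\}=\{1,2,3\}$ let $C_l=\ker v_{ij}$. These three elliptic curves generate $H$. Consider the isogeny
$$
C=C_1\times C_2\times C_3\to H,\qquad (x_1,x_2,x_3)\mapsto2(x_1+x_2+x_3).
$$
The pullback $\gamma'_{ij}$ of $v_{ij}^*\gamma_{ij}$ comes from $k(C_i\times C_j)$, and $\gamma'_{12}\gamma'_{13}\gamma'_{23}=1$. Restricting to a general value of $x_3$, we get $\gamma'_{12}=\varphi_1\varphi_2$, where $\varphi_i$ is a character of order $\leq2$ over $k(C_i)$. Then $\varphi_1\gamma'_{13}=\varphi_2\gamma'_{23}$. Restricting to a general value of $x_2$, we see that this character comes from a character $\varphi_3$ over $k(C_3)$. Thus
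$$
\gamma'_{ij}=\varphi_i\varphi_j\qquad\text{for all }i\neq j .
$$

Factor the isogeny as $C\to H'\to H$, with the first map purely inseparable and the second \'etale. We regard the $\varphi_i$ as characters over $k(H')$. Let $W'$ be a connected component of $W\times_HH'$, and put $X'=X\times_WW'$. This is a connected finite \'etale covering of $X$. The $c_{ij}$ are trivial over $k(X)$. Hence $\varphi_1,\varphi_2,\varphi_3$ have the same restriction $\varphi$ to $k(X')$, and $\varphi$ is also the restriction of $\varphi_1\varphi_2\varphi_3$.

\begin{lemma}\label{pure}
The character $\varphi$ is unramified on $X'$.
\end{lemma}

\begin{proof}
Let $\Sigma_i\subset C_i$ be the finite set where $\varphi_i$ ramifies. Then $\varphi$ is unramified outside the inverse image of the finite set $\Sigma_1\times\Sigma_2\times\Sigma_3$, viewed in $H'$. A divisor in this inverse image would not dominate $S$, because $\theta$ is nonconstant. Since $X'\to S$ is smooth, it would contain a component of a fiber $X'_s$. This is impossible, as such a component surjects onto $A$. So $\varphi$ is unramified in codimension one on the smooth variety $X'$, and purity applies.
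\end{proof}

Let $\mathcal F$ be the direct image on $X$ of the lisse sheaf defined by $\varphi$. The generic stalk of $h_*\mathcal F$ contains the representation $R$ induced from the character $\varphi_1\varphi_2\varphi_3$ over $k(W')$.

Let $D'\subset W'$ be a prime divisor over $D_i$. It maps onto a divisor of $H'$, and a prime divisor of $C$ is a fiber of at most one of the three projections. So at most one of $\varphi_1,\varphi_2,\varphi_3$ is ramified along $D'$. At least one is, because $c_{ij}$ is ramified along $D_i$. Hence $\varphi_1\varphi_2\varphi_3$ is ramified along every such $D'$, and the inertia groups at $D_i$ have no nonzero invariants in $R$.

After a further base change, Lemma \ref{summand} and Proposition \ref{key} (2) apply to a constituent $\rho$ of $R$. So $\IC(Z,\rho)$ is constant along some $b$, normalized at a point over $s_0$. Since $\rho$ is ramified along $D_1,D_2$ and $D_3$, the morphism $b$ lies in all three sets $M_{D_i}$. Thus $b_{12}=b=b_{13}$, a contradiction. This proves the first assertion of Theorem \ref{thmB}.

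For the converse, suppose that $f$ is Albanese isotrivial and that the Albanese maps are finite. Then $X\times_SS'\to Y\times S'$ is a universal homeomorphism. Every finite \'etale covering $X'$ of $X$ therefore comes, over $S'$, from one of $Y\times S'$. Since $\pi_1(Y\times S')=\pi_1(Y)\times\pi_1(S')$, the closed fibers $X'_s$ have $k$-isomorphic perfections. Their rational crystalline cohomology groups are then isomorphic $F$-isocrystals. \hfill$\Box$

\begin{remark}\label{ELrem}
The configuration excluded above is that of the Ein--Lazarsfeld threefold \cite{EL}, \cite{CDJ}. Take ramified double covers $T_1,T_2,T_3$ of an elliptic curve $E$, and divide $T_1\times T_2\times T_3$ by the diagonal involution. Map the quotient to $E$ by the sum. Each constituent of $\Lambda[\Omega]$ is constant along some translation, but no translation serves for all of them. This quotient is singular, and Lemma \ref{pure} uses the smoothness of $X$ to exclude it. To remove $(\ast)$ by our method one would have to exclude its analogues in higher dimension.
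\end{remark}

\subsection{Proof of Corollary \ref{corord}}
Let $K$ be an algebraic closure of $k(S)$. The proofs above give a finite morphism $Y\to Z_0\subset A$ over $k$ and a morphism $F\to Y_K$ which identifies $K(F)^{\mathrm{perf}}$ with $K(Y_K)^{\mathrm{perf}}$. For a suitable choice of the Albanese map, $F\to A_K$ is its composite with an isogeny $\Alb(F)\to A_K$.

The finite subgroup schemes of the ordinary Abelian variety $A_K$ are products of constant and diagonalizable groups, so they are defined over $k$. Hence this isogeny descends to an isogeny $A'\to A$ over $k$. The variety $Z(F)$ is a reduced irreducible component of the inverse image of $Z_{0,K}$. It therefore descends to a subvariety $Z'\subset A'$.

The field $k(Z')$ is algebraic over $k(Z_0)$, and $k(Y)^{\mathrm{perf}}$ is algebraically closed in $K(Y_K)^{\mathrm{perf}}$. So $k(Z')\subset k(Y)^{\mathrm{perf}}$. Let $L$ be the separable closure of $k(Z')$ in $k(Y)^{\mathrm{perf}}$. Both $K\cdot L$ and $K(F)$ are the separable closure of $K(Z'_K)$ in $K(Y_K)^{\mathrm{perf}}$. Hence $K(F)=K\cdot L$. \hfill$\Box$

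\section{Relative constancy of Newton polygons}\label{relsec}

In this section we prove Theorem \ref{thmC} and Corollary \ref{corC}. The main point is to trivialize infinitely many direct images on a single covering of $S$. We do this by comparing two primes.

\subsection{Proof of Theorem \ref{thmC}}
Let $\mathcal V$ be an irreducible lisse sheaf on $S$ with determinant of finite order. By hypothesis its $p$-adic companions have constant Newton polygons. Apply Lemma \ref{kron} on a complete intersection curve, after a finite extension of $\kappa$. We find that $\mathcal V$ has finite geometric monodromy. A power of a Frobenius element then acts by a scalar, which is a root of unity. So $\mathcal V$ has finite monodromy. We conclude that
\begin{equation}\label{artin}
\begin{array}{c}
\text{every irreducible lisse sheaf on $S$ is a constant twist}\\
\text{of a sheaf with finite monodromy.}
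\end{array}
\end{equation}

Write the irreducible constituents of $\mathcal M\otimes\overline{\mathbb Q}_p$ as constant twists of objects $\mathcal M_1,\dots,\mathcal M_n$ with determinants of finite order. For $x\in X(\mathbb F)$, let $c(x)$ be the tuple of coefficients of the characteristic polynomials of the Frobenius of $\mathbb F$ on the fibers $\mathcal M_{i,x}$. For fixed $\mathbb F$, this tuple determines the Newton polygon of $\mathcal M$ at $x$.

Choose distinct primes $\ell,\ell'$ different from $p$, and embeddings of $\overline{\mathbb Q}\subset\overline{\mathbb Q}_p$ in $\overline{\mathbb Q}_\ell$ and $\overline{\mathbb Q}_{\ell'}$. Let $\cL_i$ and $\cL'_i$ be the corresponding companions of $\mathcal M_i$. For a tuple $\mu=(\mu_{ij})$ of nonnegative integers and $\nu\geq0$, put
$$
\cL^\mu=\bigotimes_{i,j}\bigl(\textstyle\bigwedge^j\cL_i\bigr)^{\otimes\mu_{ij}},\qquad \mathcal W^{\mu,\nu}=R^\nu f_*\cL^\mu .
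$$
Define $\mathcal W'^{\mu,\nu}$ in the same way. These sheaves are lisse, pure of weight $\nu$, and geometrically semisimple \cite{De1}. By the trace formula and purity, $\mathcal W^{\mu,\nu}$ and $\mathcal W'^{\mu,\nu}$ have the same Frobenius polynomials. By \eqref{artin} and Chebotarev's theorem, their semisimplifications are sums of constant twists of the same representations with finite image. Hence $\pi_1(S_{\overline\kappa})$ acts on both with the same open kernel.

Choose lattices in the $\cL_i$ over the ring of integers of a finite extension of $\mathbb Q_\ell$, with uniformizer $\varpi$ and residue field $\mathbb F_\varpi$. They give lattices $L^\mu$ in the $\cL^\mu$. Let $G$ be the finite group through which $\pi_1(X)$ acts on the reductions of the $\cL_i$. There are only finitely many simple $\mathbb F_\varpi[G]$-modules $\tau$. So some open subgroup $\Gamma\subset\pi_1(S_{\overline\kappa})$ acts trivially on all the sheaves $R^\nu f_*\tau$.

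Each $L^\mu/\varpi$ is a successive extension of such modules $\tau$. Hence $\Gamma$ acts unipotently on $R^\nu f_*(L^\mu/\varpi)$, and on its subsheaf $(R^\nu f_*L^\mu)/\varpi$. Thus $\Gamma$ acts on every $\mathcal W^{\mu,\nu}$ through a pro-$\ell$ group. After shrinking $\Gamma$, it acts on every $\mathcal W'^{\mu,\nu}$ through a pro-$\ell'$ group. The two actions have the same kernel, so both are trivial.

Let $S'$ be a model, over a finite extension $\kappa'$, of the covering defined by $\Gamma$. On $S'$ all the $\mathcal W^{\mu,\nu}$ are pullbacks from $\mathrm{Spec}\,\kappa'$. By the trace formula, the sum
$$
\sum_{x\in X_s(\mathbb F)}\Phi(c(x))
$$
is independent of $s\in S'(\mathbb F)$ for every monomial $\Phi$, and hence for every polynomial $\Phi$. Polynomials separate finite sets of points. So the multiset $\{c(x)\mid x\in X_s(\mathbb F)\}$ is independent of $s$, and therefore so is $\#X^\xi_s(\mathbb F)$. The assertion on dimensions follows from the Lang--Weil estimate. \hfill$\Box$

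\subsection{Proof of Corollary \ref{corC}}
After constant twists, we may assume that the irreducible summands of the given sheaf have determinants of finite order. Let $\mathcal M$ be the $F$-isocrystal underlying the sum of their finitely many $p$-adic companions. Choose a maximal polygon $\xi$ among those which occur for $\mathcal M$. Then $X^\xi$ is closed, and it surjects onto $S$ by Theorem \ref{thmC}. So $X^\xi_{\overline\kappa}$ contains a projective curve which does not lie in a fiber. On its normalization $\mathcal M$ has constant Newton polygons, and by semicontinuity so does each summand. Now apply Lemma \ref{kron}. The pullback of our sheaf is pure, hence geometrically semisimple, and so its geometric monodromy is finite. \hfill$\Box$

\end{document}
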